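\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\al}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\aaa}{\mathsf a}
\newcommand{\sss}{\mathsf s}
\newcommand{\mm}{\mathsf m}
\newcommand{\kk}{\mathsf k}
\newcommand{\NN}{\mathsf N}
\newcommand{\intv}[2]{[\![#1,#2]\!]}
\newcommand{\bb}{\bar\beta}
\newenvironment{cproof}{\par\noindent{\it Proof of the claim.}}
  {\hfill$\diamond$\par\medskip}
\let\phi=\varphi

\begin{document}

\title[Deciding dualizability]{Deciding dualizability in congruence modular varieties}
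\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is decidable whether a finite algebra of finite type
in a congruence modular variety is dualizable. Residual smallness is not
assumed, and the result extends to all varieties that omit types
$\mathbf 1$ and $\mathbf 5$. The proof rests on a new consequence of
dualizability: in every finite subpower, the ternary commutator is the
meet of the three binary commutators.
\end{abstract}

\maketitle

\section{Introduction}

A finite algebra $\al A$ is \emph{dualizable} if it is the character algebra
of a natural duality for the prevariety $\SP(\al A)$. This is a statement
about all members of $\SP(\al A)$, finite and infinite, and a basic problem
of Natural Duality Theory is to recognize from the operation tables of
$\al A$ whether it is true. The problem has been solved for algebras in
congruence distributive varieties. Such an algebra is dualizable if and
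only if it has a near unanimity term \cite{DHM}, and the existence of such
a term is decidable \cite{Maroti}.

This paper concerns the larger class of finite algebras whose varieties omit
the tame congruence types $\mathbf 1$ and $\mathbf 5$. The class contains all
finite algebras in congruence modular varieties. In particular it contains
the finite Maltsev algebras, for which Clark and Davey
\cite[p.~291]{CD} asked for a description of the dualizable ones.
Moore \cite{Moore} proved that a dualizable algebra in this class has a
parallelogram term. Kearnes and Szendrei \cite{KS} asked what must be added
to a parallelogram term to obtain dualizability, and proved that their split
centralizer condition is sufficient; see also \cite{Gillibert,KMS}. That
condition implies residual smallness. For residually large varieties, Bentz
and Mayr \cite{BM} showed that a nilpotent algebra with a nonabelian
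supernilpotent congruence is not dualizable, but they also found a dualizable
nonabelian nilpotent algebra, of infinite type.

We give an effective answer for the whole class. It involves two conditions
on a finite algebra $\al B\in\SP(\al A)$. The first relates Bulatov's ternary
commutator to the binary commutator:
\begin{equation}\tag{T}
[\alpha,\beta,\gamma]=[\alpha,\beta]\wedge[\alpha,\gamma]\wedge[\beta,\gamma]
\quad\text{for all }\alpha,\beta,\gamma\in\Con(\al B).
\end{equation}
The second involves an integer $k$ and a constant $\sss$, given by
Lemma~\ref{lm-small}, that depends only on $|A|$:
\begin{enumerate}
\item[(F$_k$)] every congruence of $\al B$ with at most $\sss$ classes
contains the kernel of a homomorphism $\al B\to\al A^k$.
\end{enumerate}

\begin{thm}\label{thm-main}
Let $\al A$ be a finite algebra of finite type whose variety omits types
$\mathbf 1$ and $\mathbf 5$. There are integers $\kk$ and $\NN$, computable
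from $|A|$ and the type of $\al A$, such that the following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $\al A$ is dualizable.
\item[{\rm(b)}] $\al A$ has a parallelogram term, and every finite algebra in
$\SP(\al A)$ satisfies {\rm(T)} and {\rm(F$_\kk$)}.
\item[{\rm(c)}] $\al A$ has a parallelogram term, and every subalgebra of
$\al A^\NN$ satisfies {\rm(T)} and {\rm(F$_\kk$)}.
\end{enumerate}
\end{thm}

The existence of a parallelogram term is decidable \cite{KZ}, and the rest of
(c) is a finite computation. This gives the result of the title.

\begin{cor}
There is an algorithm that decides dualizability for finite algebras of
finite type whose varieties omit types $\mathbf 1$ and $\mathbf 5$. In
particular, dualizability is decidable for finite Maltsev algebras, and for
finite algebras in congruence modular varieties, of finite type.
\end{cor}

Our constants come from Ramsey's theorem, and we make no claim of efficiency.
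Condition (F$_k$) is what produces the duality. Condition (T) is what makes
(F$_k$) testable: it allows us to remove one coordinate of a subpower at a
time while keeping all quotients involved of bounded size.

Several ideas are borrowed. The part played by (T) is modeled on that of the
identity (C1) in the Freese--McKenzie theorem on residual smallness
\cite[Theorem~10.15]{FM}. The ghost element argument for (T) develops those
of Szab\'o \cite{Szabo} and Bentz and Mayr \cite{BM}, which combine commutators
of finitely supported tuples with the pigeonhole principle. We index the
tuples by a three-colored tiling of the kind used for color codes
\cite{BMD}. Gillibert \cite{Gillibert} used factorization of homomorphisms
through bounded powers to dualize abelian algebras.
Section~\ref{sec-long} is related to the theorem of Mayr and Szendrei
\cite{MS} that supernilpotence of a single congruence is decidable.

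Section~2 collects preliminaries. Section~\ref{sec-T} derives (T) from
dualizability. Sections~\ref{sec-long} and~\ref{sec-local} reduce the two
conditions to a finite test. Sections~\ref{sec-chain} and~\ref{sec-F} derive
(F$_\kk$) from dualizability, and Section~\ref{sec-proof} completes the proof
of Theorem~\ref{thm-main}. In Section~\ref{sec-app} we extend the
nondualizability theorem of \cite{BM} to all congruence modular varieties and
exhibit a dualizable nonabelian nilpotent algebra of finite type.

\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$ and $\intv\alpha\beta$ for an interval in
a lattice. The \emph{index} of a congruence is the number of its classes. If
$f\colon\al B\to\al R$ is a surjective homomorphism and
$\theta\in\Con(\al B)$, then $f(\theta)$ is the congruence of $\al R$ that
corresponds to $\theta\vee\ker f$.

In Sections~2--\ref{sec-F} we make the following assumptions:
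\begin{itemize}
\item $\al A$ is a finite algebra of finite type, and $\aaa:=|A|\ge2$;
\item the variety $\V$ generated by $\al A$ is congruence modular;
\item $\Q$ is the class of isomorphic copies of members of $\SP(\al A)$.
\end{itemize}
All algebras belong to $\V$ unless we say otherwise. A number is
\emph{bounded} if an upper bound for it can be computed from $\aaa$, the type
of $\al A$, and the numerical parameters of the statement at hand.

For $\al B\le\al A^n$, let $\kappa_j$ be the kernel of the $j$-th projection,
and for $J\subseteq[n]$ let
\[
\kappa_J:=\bigwedge_{j\in J}\kappa_j,\qquad
\sigma_J:=\bigwedge_{j\notin J}\kappa_j,\qquad
\sigma_j:=\sigma_{\{j\}}.
\]
Since $\sigma_J\wedge\kappa_J=0$, modularity implies that
$\xi\mapsto\xi\vee\kappa_J$ is one-to-one on $\intv0{\sigma_J}$. In particular,
$\intv0{\sigma_j}$ has length less than $\aaa$.

\subsection{The Modular Commutator}

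Our reference is \cite{FM}. We fix a difference term $d$ for $\V$. Thus
$d(x,x,y)=y$, and $d(x,y,y)\equiv x$ modulo $[\theta,\theta]$ whenever
$x\equiv_\theta y$.

Suppose that $\gamma\le\nu$ and $[\gamma,\nu]=0$ in $\Con(\al R)$. By
\cite[Proposition~5.7 and Chapter~9]{FM}, for each $\nu$-class $K$ there is an
abelian group $G_K$ that acts freely on $K$, with the $\gamma$-classes as
orbits. We write $x+g$ for the action, and $x-y\in G_K$ for the difference of
$\gamma$-related elements. Then $d(x,y,z)=z+(x-y)$ whenever
$x\equiv_\gamma y\equiv_\nu z$, and every polynomial $f$ satisfies
\begin{equation}\label{eq-central}
f(x_1+g_1,\dots,x_r+g_r)=f(x_1,\dots,x_r)+f^*(g_1,\dots,g_r),
\end{equation}
where $f^*$ is a group homomorphism that depends only on $f$ and the
$\nu$-classes of the $x_i$.

\begin{lm}\label{lm-shift}
Let $\eta\wedge\eta'=0$, and suppose that $x\equiv_\eta x'$,
$y\equiv_\eta y'$, $x\equiv_{\eta'}y$ and $x'\equiv_{\eta'}y'$. Then
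\begin{enumerate}
\item[{\rm(1)}] a congruence contains $(x,x')$ if and only if it contains
$(y,y')$;
\item[{\rm(2)}] $d(x',x,y)\equiv y'$ modulo $[\eta,\eta]$.
\end{enumerate}
\end{lm}

\begin{proof}
If $(x,x')\in\theta$, then
$(y,y')\in\eta\wedge(\eta'\vee(\eta\wedge\theta))=\eta\wedge\theta$. For (2),
the element $d(x',x,y)$ is $\eta$-related to $y$, and $\eta'$-related to
$d(x',x,x)$. Hence it is related to $y'$ by
$\eta\wedge(\eta'\vee[\eta,\eta])=[\eta,\eta]$.
\end{proof}

\begin{lm}\label{lm-replace}
In a finite modular lattice, let $\psi\wedge\lambda\le\theta$, and suppose
that $\intv{\psi\wedge\theta}{\psi}$ has length at most $\ell$. Then there are
at most $\ell$ meet irreducible elements $\delta_i\ge\lambda$ with
$\psi\wedge\bigwedge_i\delta_i\le\theta$.
\end{lm}

\begin{proof}
Suppose that $\psi\not\le\theta$. As
$\psi\wedge((\psi\wedge\theta)\vee\lambda)=\psi\wedge\theta<\psi$, some meet
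irreducible $\delta\ge(\psi\wedge\theta)\vee\lambda$ is not above $\psi$.
Replace $\psi$ by $\psi\wedge\delta$ and use induction on $\ell$.
\end{proof}

The next lemma is a form of the estimate behind \cite[Theorem~10.15]{FM}.

\begin{lm}\label{lm-small}
There is an integer $\sss\ge\aaa^2$, computable from $\aaa$, with the following
property. If $\al B$ is finite and $\alpha,\beta\in\Con(\al B)$ have index at
most $\aaa$, then every meet irreducible congruence above $[\alpha,\beta]$ has
index at most $\sss$.
\end{lm}

\begin{proof}
Let $t=\aaa^{\aaa^{\aaa^2+1}}$, an upper bound for the size of the free algebra
of $\V$ on $\aaa^2+1$ generators, and let $\sss=\aaa^2t^t$. We may assume that
$\al B$ is subdirectly irreducible and $[\alpha,\beta]=0$. Then
$\gamma=\alpha\wedge\beta$ is abelian of index at most $\aaa^2$, and we may
assume that $\gamma\ne0$. Let $(o,x)$ generate the monolith. Choose a
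transversal for $\gamma$ that contains $o$, and use its elements as the zeros
of the $\gamma$-classes.

Let $o'$ be in the transversal. If $o'\ne y\in o'/\gamma$, then by
\cite[Theorem~9.9]{FM} there is a unary polynomial $p$, with constants from the
transversal, such that $p(o')=o$ and $p(y)=x$. These polynomials induce at most
$t$ group homomorphisms $o'/\gamma\to o/\gamma$. Let $\chi$ be a character of
$o/\gamma$ that is nontrivial on $x$. Its image has order at most $t$, since a
cyclic subgroup of $o/\gamma$ lies in a $2$-generated subalgebra. The maps
$\chi\circ p$ separate the points of $o'/\gamma$, so $|o'/\gamma|\le t^t$.
\end{proof}

\subsection{Higher Commutators}

An \emph{$r$-cube} over $\al B$ is a function $c$ from the set of subsets of
$[r]$ to $B$. Its \emph{edges in direction $i$} are the pairs
$(c(J),c(J\cup\{i\}))$, $i\notin J$. For congruences
$\alpha_1,\dots,\alpha_r$ $(r\ge2)$, let $M(\alpha_1,\dots,\alpha_r)$ be the
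algebra generated by the cubes that have value $u$ for $i\notin J$ and $v$ for
$i\in J$, where $i\in[r]$ and $(u,v)\in\alpha_i$. The commutator
$[\alpha_1,\dots,\alpha_r]$ of Bulatov \cite{Bulatov} is the least congruence
$\delta$ that satisfies the \emph{term condition}: if all but one of the edges
in direction $r$ of a cube in $M(\alpha_1,\dots,\alpha_r)$ lie in $\delta$, then
so does the remaining one. We use the following facts, due to Moorhead for
modular varieties: see \cite{Mo1} for (H1) and (H2), and \cite{Mo2,Mo3} for
(H3) and (H4).
\begin{enumerate}
\item[(H1)] The commutator is symmetric and monotone, lies below each of its
entries, and can only increase when an entry is deleted. The term condition
may be taken in any direction.
\item[(H2)] It distributes over joins in each entry, and
$f([\alpha_1,\dots,\alpha_r])=[f(\alpha_1),\dots,f(\alpha_r)]$ for surjective
homomorphisms $f$.
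\item[(H3)] $[\alpha_1,\dots,\alpha_i,[\alpha_{i+1},\dots,\alpha_r]]\le
[\alpha_1,\dots,\alpha_r]$.
\item[(H4)] Let $\Gamma(\alpha_1,\dots,\alpha_r)$ be the least algebra of cubes
that contains $M(\alpha_1,\dots,\alpha_r)$ and is transitive when viewed, in any
direction, as a relation between opposite faces. Then
$(x,y)\in[\alpha_1,\dots,\alpha_r]$ if and only if this algebra contains the cube
with value $y$ at $[r]$ and $x$ elsewhere.
\end{enumerate}

We write $\alpha^{(m)}$ for a list of $m$ copies of $\alpha$. For a nonempty set
$\Sigma$ of congruences of a finite algebra, let $C(\Sigma)$ be the eventual
value, as $m$ grows, of the commutator in which each member of $\Sigma$ occurs
$m$ times. Let
$L(\Sigma):=\bigwedge_{\alpha,\beta\in\Sigma}[\alpha,\beta]$, so that
$C(\Sigma)\le L(\Sigma)$. We consider the conditions
\begin{align*}
[\alpha_1,\dots,\alpha_r]&=\textstyle\bigwedge_{i<j}[\alpha_i,\alpha_j]
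&&\text{for all $\alpha_1,\dots,\alpha_r$},\tag{T$_r$}\\
C(\Sigma)&=L(\Sigma)&&\text{for all $\Sigma$}.\tag{T$_\infty$}
\end{align*}
Thus (T) is (T$_3$), and (T$_\infty$) holds if all (T$_r$) hold.

For $\beta\in\Con(\al B)$, let $\al B(\beta)$ be $\beta$ viewed as a subalgebra
of $\al B^2$, with projections $\pi_1,\pi_2$ and projection kernels
$\eta_1,\eta_2$. The \emph{fork} of a congruence $\theta$ of $\al B(\beta)$ is
the congruence $\pi_2(\theta\wedge\eta_1)\le\beta$. By modularity, two elements
$(x,y),(x,y')$ of $\al B(\beta)$ are $\theta$-related if and only if $(y,y')$ is
in the fork. Also, taking forks preserves meets, and comparable congruences
with the same fork and the same image under $\pi_1$ are equal. For
$\alpha\in\Con(\al B)$, let $\alpha^\Delta$ be the congruence of $\al B(\beta)$
generated by the pairs $((u,u),(v,v))$ with $(u,v)\in\alpha$. Its fork is
$[\alpha,\beta]$ by \cite[Theorem~4.9]{FM}.

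\begin{lm}\label{lm-double}
The congruence $\theta=[\alpha_1^\Delta,\dots,\alpha_r^\Delta]$ of
$\al B(\beta)$ has image $[\alpha_1,\dots,\alpha_r]$ under $\pi_1$, and has fork
$[\alpha_1,\dots,\alpha_r,\beta]$.
\end{lm}

\begin{proof}
The first statement follows from (H2). Let $\phi$ be the fork. Since $\theta$ is
invariant under switching coordinates, two elements of $\al B(\beta)$ that are
coordinatewise $\phi$-related are $\theta$-related. A cube in
$M(\alpha_1,\dots,\alpha_r,\beta)$ may be viewed as a cube in
$M(\alpha_1^\Delta,\dots,\alpha_r^\Delta)$. Suppose that all but its last edge in
direction $r$ lie in $\phi$. The term condition for $\theta$ shows that the last
edge over $\al B(\beta)$, say $((x,y),(x',y'))$, lies in $\theta$. As
$x\equiv_\phi x'$, we get $(x',y)\equiv_\theta(x',y')$, so $y\equiv_\phi y'$.
Hence $[\alpha_1,\dots,\alpha_r,\beta]\le\phi$.

Now view $\Gamma(\alpha_1,\dots,\alpha_r,\beta)$ as an algebra of $r$-cubes over
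$\al B(\beta)$. The pairs whose two-valued cube in direction $i$ belongs to it
form a congruence containing $\alpha_i^\Delta$. Therefore it contains
$\Gamma(\alpha_1^\Delta,\dots,\alpha_r^\Delta)$. If $(x,y)\in\phi$, then
$((x,x),(x,y))\in\theta$, and two applications of (H4) give
$(x,y)\in[\alpha_1,\dots,\alpha_r,\beta]$.
\end{proof}

\begin{lm}\label{lm-Tr}
If $r\ge3$ and all subalgebras of $\al B^{2^{r-3}}$ satisfy {\rm(T)}, then $\al B$
satisfies {\rm(T$_r$)}.
\end{lm}

\begin{proof}
Use induction on $r$. If $\al B(\beta)$ satisfies (T$_r$), then taking forks gives
$[\alpha_1,\dots,\alpha_r,\beta]=\bigwedge_{i<j}[\alpha_i,\alpha_j,\beta]$. Now
apply (T) in $\al B$.
\end{proof}

\subsection{Dualizability and Parallelogram Terms}

A map $\chi\colon\Hom(\al B,\al A)\to A$ is an \emph{evaluation} if there is
$b\in B$ with $\chi(h)=h(b)$ for all $h$. Call $\chi$ \emph{$K$-local} if it agrees
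with an evaluation on each set of at most $K$ homomorphisms; equivalently, $\chi$
preserves all compatible relations of $\al A$ of arity at most $K$. The following
two results are all that we need to know about dualizability.

\begin{thm}[See \cite{Willard,Zadori}, {\cite[Chapter~2]{CD}}]\label{thm-WZ}
Suppose there is $K$ such that, for every finite $\al B\in\Q$, each $K$-local map
$\Hom(\al B,\al A)\to A$ is an evaluation. Then $\al A$ is dualizable.
\end{thm}

\begin{lm}[From {\cite[Lemma~5.2]{CDP}}]\label{lm-ghost}
Let $\al A'$ be any finite dualizable algebra, let $\al D\le(\al A')^Z$, and let
$b_1,b_2,\dots$ be distinct elements of $D$. Suppose there is $u$ such that every
homomorphism $\al D\to\al A'$ takes the same value on all but at most $u$ of the
$b_j$. Then $D$ contains the tuple whose $z$-th entry is the eventual value of
$b_j(z)$.
\end{lm}

An algebra has a $k$-parallelogram term if and only if it has a $k$-cube term, and
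in that case it generates a congruence modular variety; see \cite[Section~2]{KS}.
A subuniverse of $\al A^n$ is \emph{critical} if it is completely
$\cap$-irreducible and is not, up to a permutation of coordinates, a product of two
relations.

\begin{thm}[From {\cite[Section~3]{KS12}}]\label{thm-par}
Suppose that $\al A$ has a $k$-parallelogram term and $C$ is a critical relation of
arity $n\ge k$. For every partition of $[n]$ into two nonempty sets, the kernels of
the two projections of $C$ permute.
\end{thm}

\section{A Commutator Identity}\label{sec-T}

This section does not use the finiteness of the type.

\begin{thm}\label{thm-T}
If $\al A$ is a subalgebra of a finite dualizable algebra $\al A'$ (not necessarily
in $\V$), then every finite $\al B\in\Q$ satisfies {\rm(T)}. Hence it satisfies all
{\rm(T$_r$)} and {\rm(T$_\infty$)}.
\end{thm}

\begin{proof}
The second statement follows from the first by Lemma~\ref{lm-Tr}. Suppose that
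$\tau:=[\alpha,\beta,\gamma]$ is strictly below
$\lambda:=[\alpha,\beta]\wedge[\alpha,\gamma]\wedge[\beta,\gamma]$ in
$\Con(\al B)$. By (H3) we have $[\lambda,\lambda]\le\tau$, so there is an abelian
cover $\tau\prec\theta\le\lambda$. Tame congruence theory
\cite[2.8, 4.20, 8.5]{HM} provides an idempotent unary polynomial $e$ with image
$U$, elements $o,o'\in U$ with $(o,o')\in\theta\setminus\tau$, and a ternary
polynomial $m$ that restricts to a Maltsev operation on $U$.

\begin{clm}\label{clm-square}
The square $(o,o;o,o')$ belongs to each of $M(\alpha,\beta)$, $M(\alpha,\gamma)$
and $M(\beta,\gamma)$.
\end{clm}

\begin{cproof}
We write squares by rows and treat $M:=M(\alpha,\beta)$. The relation
$\phi=\{(x,y)\in U^2:(x,x;x,y)\in M\}$ is reflexive and closed under $m$, so it is
an equivalence relation. Let $c=(x,y;z,w)\in M\cap U^4$ with $(x,y)\in\phi$. Then
$M$ contains
\begin{align*}
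m\bigl(c,(x,y;x,x),(x,x;x,x)\bigr)&=(x,x;z,w),\\
m\bigl((x,x;z,w),(x,x;z,z),(z,z;z,z)\bigr)&=(z,z;z,w),
\end{align*}
so $(z,w)\in\phi$. Therefore the congruence consisting of all $(x,y)$ with
$(ep(x),ep(y))\in\phi$ for every unary polynomial $p$ satisfies the term condition.
It follows that $[\alpha,\beta]\cap U^2\subseteq\phi$.
\end{cproof}

Consider the square grid on the pairs of nonnegative integers. Its \emph{parts} are
its cells (unit squares), its even vertices and its odd vertices. We give these the
\emph{colors} $\alpha$, $\beta$ and $\gamma$, respectively. There is also an outer
cell $\infty$, bounded by the two axes, which is not a part. A \emph{flag} is a pair
$(E,F)$ where $E$ is an edge of the cell $F$, and $F=\infty$ is allowed. This flag
\emph{belongs to} $F$ and to both ends of $E$. Let $Z$ be the set of flags, and let
$\hat X$ be the finite set of flags that belong to the part $X$.

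For distinct parts $X$ and $Y$, the set $\hat X\cap\hat Y$ is empty or has two
elements, and in the second case we call it a \emph{link}. The links form a connected
graph on $Z$. This graph is bipartite: if edges are directed from even to odd
vertices, then one flag of each link has its cell to the left of its edge and the
other has it to the right.

Let $\al D\le\al B^Z$ be generated by the functions that have value $v$ on $\hat X$
and $u$ elsewhere, where $X$ is a part and $(u,v)$ lies in the color of $X$. We say
that such a generator is \emph{attached to} $X$. The constant functions are among the
generators. Let $\xi_X\in\Con(\al D)$ be the relation of agreeing outside $\hat X$.
For $S\subseteq Z$, let $o_S$ have value $o'$ on $S$ and $o$ elsewhere. Substituting
generators attached to $X$ and $Y$ in a term that witnesses
Claim~\ref{clm-square}, we get
\begin{equation}\label{eq-link}
o_S\in D\quad\text{and}\quad(o_\emptyset,o_S)\in[\xi_X,\xi_Y]
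\qquad\text{for each link }S=\hat X\cap\hat Y.
\end{equation}

Let $z_0=(E_0,F_0)$, where $F_0$ is the corner cell and $E_0$ lies on an axis. For
$j\ge1$ choose a flag $z_j$ of the cell in row $j$ and column $j$ at odd distance from
$z_0$, and let $b_j=o_{\{z_0,z_j\}}$. For distinct flags $z_0,z,z',z''$ we have
\begin{equation}\label{eq-path}
m\bigl(o_{\{z_0,z\}},o_{\{z,z'\}},o_{\{z',z''\}}\bigr)=o_{\{z_0,z''\}}.
\end{equation}
Applying this along a path from $z_0$ to $z_j$ shows that $b_j\in D$.

\begin{clm}
There is $u$ such that every homomorphism $h\colon\al D\to\al A'$ takes the same value
on all but at most $u$ of the $b_j$.
\end{clm}

\begin{cproof}
Call a link $S=\hat X\cap\hat Y$ \emph{cut} if $h(o_S)\ne h(o_\emptyset)$. By
\eqref{eq-link}, we then have $[h(\xi_X),h(\xi_Y)]\ne0$ in the algebra $h(\al D)\in\V$.
If a second cut link $\hat X'\cap\hat Y'$ yields the same pair of congruences of
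$h(\al D)$, then $[\xi_X,\xi_{Y'}]\ne0$, so $\hat X$ meets $\hat Y'$. Thus the number of
cut links is at most a constant that depends only on $|A'|$.

Discard each $j$ such that row $j$ or column $j$ contains a flag of a cut link. If $j$
and $j'$ remain, then $z_j$ and $z_{j'}$ are joined by a path of uncut links within row
$j$ and column $j'$. The path has even length, so \eqref{eq-path} gives
$h(b_j)=h(b_{j'})$.
\end{cproof}

Since $\al B$ embeds in a power of $\al A'$, Lemma~\ref{lm-ghost} now shows that
$g:=o_{\{z_0\}}$ belongs to $D$. We will derive a contradiction. Write $g$ as $e$ applied
to a term in finitely many generators. For a cell $F$, an even vertex $X$ and an odd
vertex $Y$, let $t_F(X,Y)\in U$ be the value of this expression when each generator
attached to $F$, $X$ or $Y$ is replaced by its value $v$, and every other generator by its
value $u$. Identifying an edge with its pair of ends, we have $g(E,F)=t_F(E)$ for every
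flag $(E,F)$.

Let $\mathcal P$ be the set of pairs $(y,y')$ of $U$-valued functions on the pairs $(X,Y)$
such that, for all even $X,X'$ and odd $Y,Y'$, the eight values of $y$ and $y'$ on
$\{X,X'\}\times\{Y,Y'\}$ form a cube in $M(\alpha,\beta,\gamma)$. Here $y$ and $y'$ are the
two faces in direction $\alpha$. The set $\mathcal P$ contains each $(t_\infty,t_F)$. It is
closed under $m$, and under composition with parity preserving maps of the vertex set. By
the term condition and induction on the length of the path,
\begin{equation}\label{eq-prop}
\parbox{0.8\textwidth}{if $(y,y')\in\mathcal P$ and $y\equiv_\tau y'$ on all edges of a
path from $X$ to $Y$, then $y(X,Y)\equiv_\tau y'(X,Y)$.}
\end{equation}

Let $g'$ have value $o'$ on $E_0$ and $o$ on all other edges. Call a union of cells
\emph{good} if some $(y,y')\in\mathcal P$ satisfies $y=t_\infty$ and $y'=g'$ on all of its
edges. Each single cell $F\ne\infty$ is good, as witnessed by $(t_\infty,t_F)$.

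\begin{clm}
For every $N$, the union of the cells in $[0,N]^2$ is good.
\end{clm}

\begin{cproof}
Add the cells row by row. Each new cell $F$ meets the union $G$ of the earlier ones in a
path $\Pi$ with one or two edges. Let $\mathbf y,\mathbf z\in\mathcal P$ witness that $G$
and $F$ are good. They agree on the edges of $\Pi$, and every even-odd pair of vertices of
$\Pi$ is an edge of $\Pi$. Let $r_0$ be a parity preserving retraction of the vertex set
onto the vertices of $\Pi$. Let $r_G$ be the identity on $G$ and agree with $r_0$
elsewhere, and define $r_F$ similarly. Then
$m(\mathbf y\circ r_G,\,\mathbf y\circ r_0,\,\mathbf z\circ r_F)\in\mathcal P$ agrees with
$\mathbf y$ on the edges of $G$ and with $\mathbf z$ on the edges of $F$.
\end{cproof}

Take $N$ larger than the coordinates of all vertices to which the generators in our term
are attached. Then $t_\infty$ has value $o$ on the whole boundary of $[0,N]^2$. On the axes
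this holds because $t_\infty(E)=g(E,\infty)$. On the other two sides it holds because
$t_\infty(E)$ equals the value of $g$ at all distant flags. So we have
$(y,y')\in\mathcal P$ such that $y$ and $y'$ agree on all boundary edges other than $E_0$,
while $y(E_0)=o$ and $y'(E_0)=o'$. By \eqref{eq-prop}, $o\equiv_\tau o'$, which is false.
\end{proof}

\section{Long Commutators}\label{sec-long}

Even for a fixed finite algebra, (T$_\infty$) involves commutators of all arities. Here we
use the finiteness of the type to bound the arities that matter. Let $\varrho\ge1$ be an
upper bound for the arities of the basic operations, and let
\[
D:=\aaa^{\varrho+2},\qquad\mm:=D+1.
\]

\begin{thm}\label{thm-long}
If a finite algebra $\al B\in\V$ satisfies {\rm(T$_r$)} for all
$r\le\mm\,|\Con(\al B)|$, then it satisfies {\rm(T$_r$)} for all $r$.
\end{thm}

We first treat a single congruence.

\begin{lm}\label{lm-single}
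If $\al B\in\V$ is finite and $[\alpha^{(\mm)}]=[\alpha,\alpha]$, then
$[\alpha^{(r)}]=[\alpha,\alpha]$ for all $r\ge2$.
\end{lm}

\begin{proof}
Suppose that $[\alpha^{(r)}]<[\alpha,\alpha]$. Factor by a congruence above
$[\alpha^{(r)}]$ that is maximal with respect to not containing $[\alpha,\alpha]$. We may
then assume that $\mu:=[\alpha,\alpha]$ is the monolith of $\al B$ and that
$[\alpha^{(r)}]=0$. By (H3), $[\mu,\alpha]=0$, so we have a group $G_K$ for each
$\alpha$-class $K$ as in \eqref{eq-central}. We will obtain a contradiction by proving that
$[\alpha^{(\mm)}]=0$.

For $u,v\in K$, the map $x\mapsto d(u,v,x)$ of $K$ commutes with the action of $G_K$, and
induces a translation of the affine set $K/\mu$. Hence it is a permutation of $K$. Let $H_K$
be the group generated by these maps. It contains $G_K$ and induces all translations of
$K/\mu$, so it is transitive. Given elements $g_1,\dots,g_n$ of a group and $J\subseteq[n]$,
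let $g_J$ be the product of the $g_j$, $j\in J$, in increasing order. Since $d(v,v,x)=x$,
for all $g_j\in H_K$ and $x\in K$ the cube $J\mapsto g_Jx$ belongs to $M(\alpha^{(n)})$.

We say that a cube with values in an abelian group has \emph{degree less than $D$} if its
alternating sum over every $D$-dimensional face is zero.

\begin{clm}\label{clm-degree}
Let $K_1,\dots,K_l$ be $\alpha$-classes, $l\le\varrho+1$. Let $H\le\prod H_{K_i}$, and let
$X$ be an orbit of $H$ on $\prod K_i$. Suppose that the polynomials $f_1,f_2$ are
$\mu$-related on $X$, with values in the class $K$, and let $F=f_1-f_2\colon X\to G_K$. Then
$J\mapsto F(g_Jx)$ has degree less than $D$ for all $x\in X$ and $g_1,\dots,g_n\in H$.
\end{clm}

\begin{cproof}
Let $\mathcal F$ be the right $\Z H$-module of functions $X\to G_K$ generated by $F$, and let
$I$ be the augmentation ideal of $\Z H$. An alternating sum over a $D$-dimensional face is a
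value of a function in $\mathcal FI^D$. So it suffices to prove that $\mathcal FI^D=0$.

First we show that $\mathcal FI^r=0$. Fix $y\in K$ and $g_1,\dots,g_r\in H$. The cube
$c(J)=d(f_1(g_Jx),f_2(g_Jx),y)=y+F(g_Jx)$ belongs to $M(\alpha^{(r)})$ and has its values in
$y/\mu$. Both properties persist if we replace $c$ by
$J\mapsto d(c(J),c(J\setminus\{i\}),y)$. Doing this for each $i\in[r]$ produces a cube whose
value is $y$ except at $[r]$, where it is $y$ plus the alternating sum of the $F(g_Jx)$. The
term condition shows that this sum is zero.

Let $\bar H$ be the group induced by $H$ on $\mathcal F$. It acts faithfully and stabilizes
the series $\mathcal F\ge\mathcal FI\ge\dots\ge\mathcal FI^r=0$. Hence $\bar H$ and
$W:=\mathcal F\rtimes\bar H$ are nilpotent. The group $W$ is a quotient of the permutation
group on $X\times K$ generated by the maps $(x,y)\mapsto(gx,y)$ and
$(x,y)\mapsto(x,y+F(x))$. These are restrictions of polynomial maps $B^{l+1}\to B^{l+1}$.
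Since $\al B$ is a quotient of a finite subpower of $\al A$, it follows that $W$ is a quotient
of a submonoid of a finite power of the monoid of all self-maps of $A^{l+1}$.

A group quotient of a finite monoid is a quotient of one of its subgroups. So each Sylow
$p$-subgroup of $W$ is a quotient of a $p$-subgroup of a power of $\Sym(A^{l+1})$. A
$p$-group of permutations of at most $D$ points embeds in the group of unitriangular
$D\times D$ matrices over $\Z_p$, and so has class less than $D$. Therefore $W$ has class
less than $D$, which gives $\mathcal FI^D=0$.
\end{cproof}

Call an $\mm$-cube \emph{tame} if it has the form $c(J)=g_Jx+\phi(J)$, where $x$ lies in an
$\alpha$-class $K$, each $g_j$ lies in $H_K$, and $\phi$ is a $G_K$-valued cube of degree less
than $D$. The generators of $M(\alpha^{(\mm)})$ are tame. Let $f$ be an $l$-ary basic
operation, and let $c_i(J)=g^i_Jx_i+\phi_i(J)$ be tame for $i\in[l]$. Put
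$x'=f(x_1,\dots,x_l)$, and let $K'$ be its $\alpha$-class. Modulo $\mu$ the operation $f$ is
affine on $\alpha$-classes. So we can choose $g_j'\in H_{K'}$ such that the tuples
$(g_j^1,\dots,g_j^l,g_j')$ preserve the relation $f(y_1,\dots,y_l)\equiv_\mu y'$. Apply
Claim~\ref{clm-degree} to the group generated by these tuples, the orbit of
$(x_1,\dots,x_l,x')$, and $F=f(y_1,\dots,y_l)-y'$. Together with \eqref{eq-central}, it shows
that $f(c_1,\dots,c_l)$ is tame. Thus all cubes in $M(\alpha^{(\mm)})$ are tame.

Finally, let $c$ be tame, and suppose that $c(J\cup\{1\})=c(J)$ for all proper subsets $J$ of
$\{2,\dots,\mm\}$. Taking $J=\emptyset$ shows that $g_1$ is trivial modulo $\mu$. By
Claim~\ref{clm-degree}, applied to $F(y)=g_1y-y$, the $D$-cube
\[
J\mapsto c(J\cup\{1\})-c(J)=F(g_Jx)+\phi(J\cup\{1\})-\phi(J)
\]
has alternating sum zero. So its last value is also zero. This is the term condition for
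$[\alpha^{(\mm)}]=0$.
\end{proof}

\begin{lm}\label{lm-mult}
Let $\al B\in\V$ be finite, and let $\bb$ be a finite list of congruences of $\al B$. If
$[\alpha^{(\mm)},\bb']=[\alpha,\alpha,\bb']$ for every sublist $\bb'$ of $\bb$, including the
empty one, then $[\alpha^{(r)},\bb]=[\alpha,\alpha,\bb]$ for all $r\ge2$.
\end{lm}

\begin{proof}
We use induction on the length of $\bb$, starting from Lemma~\ref{lm-single}. Let
$\bb=(\bb_0,\beta)$. By Lemma~\ref{lm-double}, the hypothesis holds in $\al B(\beta)$ for
$\alpha^\Delta$ and $\bb_0^\Delta$, because the two commutators to be compared have the same
fork and the same image under $\pi_1$. Apply the induction hypothesis in $\al B(\beta)$ and take
forks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-long}]
We prove the equation of (T$_r$) for a list of congruences by induction on the number of
congruences that occur in it more than $\mm$ times. If there are none, the equation holds by
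assumption. Otherwise the list is $(\alpha^{(t)},\bb)$ with $t>\mm$, where $\alpha$ does not
occur in $\bb$. For each sublist $\bb'$, the induction hypothesis applies to
$(\alpha^{(\mm)},\bb')$ and $(\alpha,\alpha,\bb')$, and shows that their commutators are equal.
By Lemma~\ref{lm-mult}, $[\alpha^{(t)},\bb]=[\alpha,\alpha,\bb]$, and the latter is the required
meet.
\end{proof}

\section{Reduction to a Bounded Power}\label{sec-local}

In this section $\al B\le\al A^n$, $\eta:=\sigma_n$ and $\kappa:=\kappa_n$. Thus
$\eta\wedge\kappa=0$, and $\al B/\eta$ is a subalgebra of $\al A^{n-1}$. Call a congruence of
$\al B$ \emph{small} if it lies above $\eta$ and has index at most $\sss$. We begin with two
observations.

First, for $\emptyset\ne\Sigma\subseteq\Con(\al B)$ let
$\Sigma^*:=\{\alpha\vee\kappa_i:\alpha\in\Sigma,\ i\in[n]\}$. The members of $\Sigma^*$ have index
at most $\aaa$, and
\begin{equation}\label{eq-star}
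C(\Sigma^*)\le C(\Sigma).
\end{equation}
To see this, form the commutator with $m$ copies of the list
$(\alpha\vee\kappa_1,\dots,\alpha\vee\kappa_n)$ for each $\alpha\in\Sigma$, and expand it by (H2).
A term of the expansion either contains all the $\kappa_i$, and so is $0$, or contains each
$\alpha\in\Sigma$ at least $m$ times.

Second, suppose that $\al B/\eta$ satisfies (T$_\infty$), and let $\Sigma'=\Sigma^*\cup\{\kappa\}$.
Then the meet of the congruences $[\alpha,\beta]\vee\eta$, for $\alpha,\beta\in\Sigma'$, is
$C(\Sigma')\vee\eta$. Since $C(\Sigma')\le\kappa$, modularity and \eqref{eq-star} give
\begin{equation}\label{eq-elim}
\kappa\wedge\bigwedge_{\alpha,\beta\in\Sigma'}\bigl([\alpha,\beta]\vee\eta\bigr)
=C(\Sigma')\le C(\Sigma).
\end{equation}
By Lemma~\ref{lm-small}, every meet irreducible congruence above one of these
$[\alpha,\beta]\vee\eta$ is small.

\begin{lm}\label{lm-elim}
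Suppose that $\al B/\eta$ satisfies {\rm(T$_\infty$)}. If $\theta\in\Con(\al B)$ has index at most
$\sss$, then there is a bounded number of small congruences $\delta_i$ with
$\kappa\wedge\bigwedge_i\delta_i\le\theta$.
\end{lm}

\begin{proof}
Apply \eqref{eq-elim} with $\Sigma=\{\theta\}$. The set $\Sigma'$ has a bounded number of members,
since all of them but $\kappa$ lie above $\theta$. Every interval
$\intv{\psi\wedge\theta}{\psi}$ has length less than $\sss$. So Lemma~\ref{lm-replace} lets us
replace the congruences $[\alpha,\beta]\vee\eta$, one at a time, by fewer than $\sss$ small
congruences each.
\end{proof}

\begin{thm}\label{thm-local}
For every $k$ there is a bounded $N$ such that, if all subalgebras of $\al A^N$ satisfy
{\rm(T$_\infty$)} and {\rm(F$_k$)}, then all finite members of $\Q$ do.
\end{thm}

\begin{proof}
We prove the two conditions for $\al B\le\al A^n$ by induction on $n$. We may assume that $n>N$ and
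that $\al B/\eta$ satisfies both. Then a meet of $\kappa$ with $t$ small congruences contains the
kernel of a homomorphism $\al B\to\al A^{kt+1}$. We will use this twice with bounded $t$, and we
choose $N\ge kt+1$ for both uses.

Let $\theta$ have index at most $\sss$. By Lemma~\ref{lm-elim}, $\theta$ contains the kernel of a
homomorphism $\al B\to\al A^N$. The image of this homomorphism satisfies (F$_k$), so $\theta$
contains the kernel of a homomorphism $\al B\to\al A^k$. This proves (F$_k$).

Now fix $\Sigma$, and write $C=C(\Sigma)$ and $L=L(\Sigma)$. It is enough to find a meet $\xi$ of
$\kappa$ with a bounded number of small congruences such that
\begin{equation}\label{eq-xi}
L\wedge\xi\le C.
\end{equation}
Indeed, there is then $\xi_0\le\xi$ such that $\al B/\xi_0$ embeds in $\al A^N$. Condition
(T$_\infty$) for $\al B/\xi_0$ gives $L\le C\vee\xi_0$, and so $L=C\vee(L\wedge\xi_0)=C$.

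If $\alpha,\beta\in\Sigma^*$, then $L\le[\alpha,\beta]$. So \eqref{eq-elim} implies that
\begin{equation}\label{eq-pairs}
L\wedge\kappa\wedge\bigl([\kappa,\kappa]\vee\eta\bigr)\wedge
\bigwedge_{(\beta,\delta)}\delta\ \le\ C,
\end{equation}
where $(\beta,\delta)$ ranges over the pairs with $\beta\in\Sigma^*$ and $\delta$ meet irreducible
above $[\beta,\kappa]\vee\eta$. Call two such pairs $(\beta_1,\delta_1)$ and $(\beta_2,\delta_2)$
\emph{similar} if there are surjective homomorphisms $f_i\colon\al B\to\al E$ with kernels
$\delta_i$ such that $f_1(\beta_1)=f_2(\beta_2)=:\bar\beta$,
$f_1(\kappa)=f_2(\kappa)=:\bar\kappa$, and $f_1,f_2$ induce the same map
$\al B/\kappa\to\al E/\bar\kappa$. Since $|E|\le\sss$ and $|B/\kappa|\le\aaa$, the number of
similarity classes is bounded.

\begin{clm}\label{clm-similar}
If $(\beta_1,\delta_1)$ and $(\beta_2,\delta_2)$ are similar, then $L\wedge\delta_1\le\delta_2$.
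\end{clm}

\begin{cproof}
The map $f=(f_1,f_2)$ is a homomorphism $\al B\to\al E(\bar\kappa)$. Since
$[\bar\beta,\bar\kappa]=0$, we have $\bar\beta^\Delta\wedge\eta_1=0$ in $\al E(\bar\kappa)$. The map
$f$ sends $\beta_i$ into $\pi_i^{-1}(\bar\beta)=\bar\beta^\Delta\vee\eta_i$, and
$[\bar\beta^\Delta\vee\eta_1,\bar\beta^\Delta\vee\eta_2]\le\bar\beta^\Delta$. Hence $f$ sends
$[\beta_1,\beta_2]\wedge\delta_1$ into $\bar\beta^\Delta\wedge\eta_1=0$. Since
$L\le[\beta_1,\beta_2]$ and $\ker f\le\delta_2$, the claim follows.
\end{cproof}

By Claim~\ref{clm-similar}, \eqref{eq-pairs} remains true if we keep only one pair from each
similarity class. Let $\psi$ be the meet of $L$, $\kappa$ and the congruences $\delta$ that we keep.
Condition (T$_\infty$) for $\al B/\eta$ gives $L\le C\vee\eta$, so $\intv CL$ has length at most that
of $\intv0\eta$, which is less than $\aaa$. The interval $\intv{\psi\wedge C}{\psi}$ is perspective to
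a subinterval of $\intv CL$. By Lemma~\ref{lm-replace} we may therefore replace
$[\kappa,\kappa]\vee\eta$ by fewer than $\aaa$ small congruences. This proves \eqref{eq-xi}.
\end{proof}

\section{Homomorphisms from Chains}\label{sec-chain}

Throughout this section and the next, $\al A$ is assumed to be dualizable.

Let $\al S$ be a finite algebra with distinct elements $s_0,s_1$. A \emph{block} over
$(\al S,s_0,s_1)$ is a finite algebra $\al P$ together with surjective homomorphisms
$\lambda,\rho\colon\al P\to\al S$, a homomorphism $q$ from $\al P$ to a finite power of $\al A$, and
elements $p_0,p_1,p_2$, subject to the two conditions below. We call $\lambda(p)$ and $\rho(p)$ the
left and right \emph{ends} of $p$, and $q(p)$ its \emph{label}.
\begin{enumerate}
\item[(B1)] $\ker q\wedge\ker\lambda=\ker q\wedge\ker\rho$.
\item[(B2)] The pairs of ends of $p_0,p_1,p_2$ are $(s_0,s_0)$, $(s_1,s_0)$, $(s_1,s_1)$,
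respectively, and $q(p_0)=q(p_2)$.
\end{enumerate}
The \emph{chain} of blocks $\al P_1,\dots,\al P_n$ over $(\al S,s_0,s_1)$ is the algebra of all
$x\in\prod P_t$ with $\rho(x_t)=\lambda(x_{t+1})$ for $t<n$. If all the blocks equal $\al P$, we denote
it by $\al P^{(n)}$. A chain contains the elements
\[
y_0=(p_0,\dots,p_0),\qquad y_t=(p_2,\dots,p_2,p_1,p_0,\dots,p_0)\quad(t\in[n]),
\]
where $p_1$ is in position $t$. A homomorphism $f$ \emph{detects} the position $t$ if
$f(y_t)\ne f(y_0)$.

The \emph{profile} of a block is the set of isomorphism types, over $\al S$, of the structures
$(\al P/\delta;\lambda,\rho,p_0,p_1,p_2)$, where $\delta\le\ker\lambda\wedge\ker\rho$ has index at most
$\aaa|S|^2$. For fixed $\al S$ with $|S|\le\sss$, the number of profiles is bounded.

\begin{thm}\label{thm-chain}
For every $u$ there is a bounded $n$ with the following property. If $\al P_1,\dots,\al P_n$ are blocks
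over $(\al S,s_0,s_1)$ with the same profile, and $|S|\le\sss$, then some homomorphism from their chain
to $\al A$ detects at least $u$ positions.
\end{thm}

The main step is the case of a single repeated block, with no bound on $n$.

\begin{lm}\label{lm-chain}
For every block $\al P$ and every $u$, there are $n$ and a homomorphism $\al P^{(n)}\to\al A$ that
detects at least $u$ positions.
\end{lm}

\begin{proof}
Let $E:=\{(\lambda(p),\rho(p)):p\in P\}$.

\begin{clm}
We may assume that $E$ is an equivalence relation on $S$.
\end{clm}

\begin{cproof}
The chain $\al P^{(l)}$ is a block, with its outer ends, the list of labels as label, and distinguished
elements $y_0$, $y_1$, $(p_2,\dots,p_2)$. Its relation is $E^l$. The algebra of triples $(x,x',x'')$ with
$\rho(x)=\rho(x')$ and $\lambda(x')=\lambda(x'')$ is also a block, with ends $\lambda(x),\rho(x'')$, the
list of labels as label, and distinguished elements $(p_i,p_i,p_i)$. Its relation is
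$EE^{-1}E\supseteq E$, and $\al P$ embeds in it diagonally. The lemma for either new block implies the
lemma for $\al P$.

Pass to a power so that $E$ is idempotent. Then repeatedly replace $E$ by an idempotent power of
$EE^{-1}E$. This can only enlarge $E$, so we reach a relation with $EE=E=EE^{-1}E$. Since $E$ is
transitive and both its projections are onto, for each $s$ there are $s',s''$ such that $E$ contains
$(s',s)$, $(s,s'')$ and $(s'',s'')$. Then $(s'',s)\in EE^{-1}E=E$, so $(s,s)\in E$. Thus $E$ is reflexive,
and $EE^{-1}E=E$ makes it symmetric.
\end{cproof}

Let $\mu$ be the congruence of $\al S$ generated by $(s_0,s_1)$. By (B1),
$[\ker q,\ker\rho]\le\ker\lambda$. By (B2), $\mu$ lies below both $\lambda(\ker q)$ and
$\lambda(\ker\rho)$. Hence $\lambda(\ker q)$ centralizes $\mu$, and $\mu$ is abelian. In the group
$s_0/\mu$ with zero $s_0$, let $e$ be the order of $s_1$, and put $s_i=i\cdot s_1$ for $i\in\Z_e$. Let
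$q_0=q(p_0)$ and $q_1=q(p_1)$; these are distinct by (B1). Applying $d$ to $p_0$ and $p_2$ gives elements
$p_0^i$ with label $q_0$ and ends $(s_i,s_i)$. Then $p_1^i=d(p_0^i,p_0,p_1)$ has label $q_1$ and ends
$(s_{i+1},s_i)$.

Let $\al C_n$ be the subalgebra of $\al P^{(n)}$ defined by $\lambda(x_1)=\rho(x_n)$, with positions indexed
by $\Z_n$. Let $\al D_n\in\Q$ be its image under the coordinatewise label map. For $X\subseteq\Z_n$, let
$z_X$ be the tuple with entry $q_1$ on $X$ and $q_0$ elsewhere.

\begin{clm}\label{clm-z}
If $|X|\equiv0\pmod e$, then $z_X\in D_n$. If $|X|\equiv1\pmod e$ and $|S|!$ divides $n$, then
$z_X\notin D_n$.
\end{clm}

\begin{cproof}
For each $i$, the elements $p_0^j,p_1^j$ yield a tuple $w^i\in P^{(n)}$ with labels $z_X$, left end
$s_{i+|X|}$ and right end $s_i$. This proves the first statement.

For the second, suppose that $x\in C_n$ has labels $z_X$, and let $s=\lambda(x_1)$. By (B1), there is a
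partial map $\phi$ on $S$ that sends $\rho(p)$ to $\lambda(p)$ whenever $q(p)=q_0$. All labels of
$d(x,w^i,y_0)$ are $q_0$, so
\[
\phi^n\bigl(d(s,s_i,s_0)\bigr)=d(s,s_{i+1},s_0)\quad\text{for all }i\in\Z_e.
\]
Hence $d(s,s_0,s_0)$ is a periodic point of $\phi$, and is fixed by $\phi^n$. Thus
$d(s,s_0,s_0)=d(s,s_1,s_0)$. Comparing the first entries of $x$ and $w^{-1}$ shows that
$(s,s_0)\in\lambda(\ker q)$. The term condition now gives $d(s_0,s_0,s_0)=d(s_0,s_1,s_0)$, that is,
$s_0=s_1$, a contradiction.
\end{cproof}

Let $N_0=\aaa^{\sum_g|S|^{r_g}}$, where $g$ ranges over the basic operations and $r_g$ is the arity of $g$.
Let $\Pi$ be a multiple of $|S|!\,N_0!\,\aaa!$ that exceeds $(3\cdot2^{\aaa^2}+1)(N_0+e+6)$. We only consider
$n$ divisible by $\Pi$, and we call the positions divisible by $\Pi$ \emph{stations}.

Given $h\colon\al D_n\to\al A$ and stations $t,t'$, write $t\sim t'$ if
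$h(z_{X\cup\{t\}})=h(z_{X\cup\{t'\}})$, where $X$ avoids $t,t'$ and $|X|\equiv-1\pmod e$. By
Lemma~\ref{lm-shift}(1), this does not depend on $X$. Choosing a fixed $X$ without stations shows that
$\sim$ is an equivalence relation with at most $\aaa$ classes.

\begin{clm}\label{clm-two}
For some $n$ and some $h\colon\al D_n\to\al A$, the relation $\sim$ has two classes with at least $u$
elements each.
\end{clm}

\begin{cproof}
Suppose not. Then for every $n$ and $h$, one class contains all but at most $\aaa u$ stations.

Choose $\ell>(\aaa+1)e$ with $\ell\equiv1\pmod{e\cdot\aaa!}$, and let $n_j=\Pi\ell^{j+1}$ for $j\ge0$. Viewing
tuples as periodic sequences indexed by $\Z$, we have $\al D_{n_0}\le\al D_{n_1}\le\cdots$. Let $\al D$ be the
union. Let $X_0$ be the set of multiples of $n_0$. For $j\ge1$ choose a set $Y_j$ of stations that is a union
of $e-1$ residue classes modulo $n_j$, so that $X_0,Y_1,Y_2,\dots$ are pairwise disjoint. This is possible
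because at stage $j$ fewer than $2\ell^j$ of the $\ell^{j+1}$ classes of stations have been used. By
Claim~\ref{clm-z}, the elements $b_j=z_{X_0\cup Y_j}$ belong to $D$, while their coordinatewise limit
$z_{X_0}$ does not.

Let $h\colon\al D\to\al A$. Fix $J$, work in $\al D_{n_J}$, and let $K$ be the large $\sim$-class. For
$Y\subseteq K\setminus X_0$ with $|Y|\equiv-1\pmod e$, the value $h(z_{X_0\cup Y})$ depends only on $|Y|$, as
we see by exchanging one station at a time. Denote it by $\omega(|Y|)$. By Lemma~\ref{lm-shift}(1),
$\omega(i)=\omega(i')$ implies $\omega(i+e)=\omega(i'+e)$ whenever these values are defined. So for arguments
at least $(\aaa+1)e$, the value of $\omega$ depends only on the argument modulo $e\cdot\aaa!$.

For all but at most $\aaa u$ indices $j<J$ we have $Y_j\subseteq K$, and then
$h(b_j)=\omega((e-1)\ell^{J-j})$. These values are all equal, by the choice of $\ell$. Since $J$ was
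arbitrary, $h$ takes the same value on all but at most $\aaa u$ of the $b_j$. This contradicts
Lemma~\ref{lm-ghost}.
\end{cproof}

Fix $n$ and $h$ as in Claim~\ref{clm-two}. Let $f\colon\al C_n\to\al R$ be the composite of the label map with
$h$, where $\al R\le\al A$ is its image. We will modify $f$ so that it ignores one position, and therefore is
defined on a chain.

All ends of the entries of $x\in C_n$ lie in one $E$-class, so we have a homomorphism $\al C_n\to\al S/E$. Let
$\nu\in\Con(\al R)$ be the image of its kernel. Let $W_t$ be the congruence of $\al C_n$ given by agreement
outside $\{t,t+1\}$. Since $E$ is an equivalence relation, that kernel is the join of the $W_t$. Also,
$W_t\wedge W_{t'}=0$ unless $t'\in\{t-1,t,t+1\}$.

Call $t$ \emph{regular} if $f(W_t)=f(W_{t'})$ for at least four positions $t'$. Then $f(W_t)$ centralizes every
$f(W_{t''})$. So the join $\gamma$ of the $f(W_t)$ with $t$ regular satisfies $\gamma\le\nu$ and
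$[\gamma,\nu]=0$. We use the notation of \eqref{eq-central}. Each $E$-class determines a $\nu$-class, and we
write $G_p$ for the group determined by the ends of $p\in P$.

At most $3\cdot2^{\aaa^2}$ positions are not regular. By the choice of $\Pi$, there is a run of $N_0+e+5$ regular
positions strictly between two consecutive stations. Let $I$ consist of the last $N_0+1$ positions of the run.

\begin{clm}\label{clm-sum}
There are functions $\phi_t$ $(t\in I)$ on $P$, with $\phi_t(p)\in G_p$, and a function $f_0\colon C_n\to R$ that
depends only on the entries outside $I$, such that $f(x)=f_0(x)+\sum_{t\in I}\phi_t(x_t)$.
\end{clm}

\begin{cproof}
If $t$ is regular and $x\equiv_{W_t}x'$, then $f(x')-f(x)$ depends only on the entries of $x$ and $x'$ at $t$ and
$t+1$. This follows from Lemma~\ref{lm-shift}(2), since $f([W_t,W_t])=0$.

Choose a representative for each $E$-class, and an element $p(s,s')\in P$ with ends $(s,s')$ for each
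$(s,s')\in E$. Given $x$, let $\bar s$ be the representative of its $E$-class. Let $i,i+1$ be the two positions
preceding $I$. First replace the entries at $i,i+1$ by $p(\lambda(x_i),\bar s)$ and $p(\bar s,\rho(x_{i+1}))$.
Then, for each $t\in I$ in turn, replace the current entries $p(\bar s,\lambda(x_t))$ and $x_t$ at $t-1,t$ by
$p(\bar s,\bar s)$ and $p(\bar s,\rho(x_t))$. The step for $t$ changes the value of $f$ by an amount that depends
only on $x_t$. The change in the first step, and the final tuple, depend only on the entries of $x$ outside $I$.
\end{cproof}

For a basic operation $g$ of arity $r$ and $\mathbf p=(p^1,\dots,p^r)\in P^r$, let
\[
\partial\phi_t(g,\mathbf p)=\phi_t(g(\mathbf p))-g^*\bigl(\phi_t(p^1),\dots,\phi_t(p^r)\bigr).
\]
Since $f$ is a homomorphism, Claim~\ref{clm-sum} shows that for $\mathbf x\in C_n^r$ the sum
$\sum_{t\in I}\partial\phi_t(g,\mathbf x_t)$ depends only on the entries of $\mathbf x$ outside $I$. Hence the sum
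over an initial segment of $I$ depends only on the two outer ends of that segment: we may exchange its entries for
any others with the same outer ends. Take the left ends to be the chosen representatives. Then the sum over the
segment that ends at $t$ is a function $v_t(g,\mathbf s)$ of the right ends $\mathbf s\in S^r$, and
\[
\partial\phi_t(g,\mathbf p)=v_t(g,\rho(\mathbf p))-v_{t-1}(g,\lambda(\mathbf p))
\qquad(t-1,\,t\in I).
\]

There are at most $N_0$ possibilities for $v_t$, so $v_{t_1}=v_{t_2}$ for some $t_1<t_2$ in $I$. Extend
$\phi_{t_1+1},\dots,\phi_{t_2}$ periodically to functions $\psi_t$, $t\in\Z_n$, and put
$\Psi(x)=\sum_{t\in\Z_n}\psi_t(x_t)$. The terms $\partial\psi_t$ telescope around the cycle, so
$\Psi(g(x^1,\dots,x^r))=g^*(\Psi(x^1),\dots,\Psi(x^r))$. By \eqref{eq-central},
\[
f'(x):=f(x)-\Psi(x)
\]
is a homomorphism $\al C_n\to\al R$. It does not depend on the entry at $t_2$. Deleting that entry maps $\al C_n$
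onto $\al P^{(n-1)}$, so we may regard $f'$ as a homomorphism $\al P^{(n-1)}\to\al A$. From now on we number the
positions so that $t_2$ is the last one.

Let $X$ consist of the $e-1$ positions preceding $t_2$; it contains no station. For a station $t$, let $w_t\in C_n$
agree with $y_t$ before $X$, have entries $p_1^{e-1},\dots,p_1^1$ on $X$, and have entry $p_2$ at $t_2$. Its labels
are $z_{X\cup\{t\}}$. For stations $t<t'$, the elements $w_t$ and $w_{t'}$ differ only between $t$ and $t'$
inclusive, and
\[
\Psi(w_t)-\Psi(w_{t'})=\psi_t(p_1)-\psi_{t'}(p_1)
+\sum_{t<j\le t'}\psi_j(p_0)-\sum_{t\le j<t'}\psi_j(p_2).
\]
This is zero, because $t'-t$ is a multiple of $\aaa!$ times the period of the $\psi_j$, and the groups have order at
most $\aaa$. So if $t\not\sim t'$, then $f'(w_t)\ne f'(w_{t'})$. By Lemma~\ref{lm-shift}(1) it follows that
$f'(y_t)\ne f'(y_{t'})$. Consequently $f'$ detects all stations in at least one of the two classes given by
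Claim~\ref{clm-two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-chain}]
We use the following observation. Let $\al Z$ be a fiber product of $\al X$ and $\al Y$ over an algebra with $i$
elements, and let $f\colon\al Z\to\al A$. Then $f$ factors through the fiber product of $\al X'$ and $\al Y$, for some
quotient $\al X'$ of $\al X$ with at most $\aaa i$ elements. Indeed, if $\eta$ and $\eta'$ are the kernels of the
projections onto $\al X$ and $\al Y$, then $\delta=\eta\vee(\eta'\wedge\ker f)$ lies in $\intv\eta{\eta\vee\eta'}$ and
satisfies $\delta\wedge\eta'\le\ker f$. Each class of $\eta\vee\eta'$ contains at most $\aaa$ classes of $\delta$, since
an $\eta'$-class in it meets all of its $\eta$-classes.

Let $\al P=\al P_1$, and let $n_0$ be least such that some $f\colon\al P^{(n_0)}\to\al A$ detects $u$ positions
$t_1,\dots,t_u$. It exists by Lemma~\ref{lm-chain}. For each $j<n_0$, the observation lets us replace the initial
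segment $\al P^{(j)}$ by a quotient $\al X_j$ with at most $\aaa|S|$ elements. Record the isomorphism type of $\al X_j$
together with its right end map and the images of $y_0,y_{t_1},\dots,y_{t_u}$. The number of possible records is
bounded. Suppose that $i<j$ have the same record and that no $t_l$ satisfies $i<t_l\le j$. Then the isomorphism
$\al X_i\cong\al X_j$ lets us delete the positions $i+1,\dots,j$ and still detect $u$ positions, contrary to the choice
of $n_0$. Therefore $n_0$ is bounded, and we take $n$ to be such a bound.

Now apply the observation to each factor of $\al P^{(n_0)}$ in turn. Here $\al Y$ is the image in the other factors and
the two outer ends, so that $i\le|S|^2$. We find that $f$ factors through a chain of quotients of $\al P$ with at most
$\aaa|S|^2$ elements each. Since the profiles agree, the $t$-th of these quotients is also a quotient of $\al P_t$,
compatibly with the ends and the distinguished elements. This gives the required homomorphism on the chain of
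$\al P_1,\dots,\al P_{n_0}$, and hence on the chain of $\al P_1,\dots,\al P_n$.
\end{proof}

\section{Factoring Through a Bounded Power}\label{sec-F}

The goal of this section is the following theorem.

\begin{thm}\label{thm-F}
There is a bounded $\kk$ such that, if $\al A$ is dualizable, then every finite member of $\Q$ satisfies
{\rm(F$_\kk$)}.
\end{thm}

In the lemmas, $\al B\le\al A^n$. ``Sufficiently large'' always refers to a bounded threshold, obtained from the
pigeonhole principle or the finite Ramsey theorem.

\begin{lm}\label{lm-key}
Let $u$ be given, and let $\theta\in\Con(\al B)$ have index at most $\sss$. Suppose that $\tau_j\le\sigma_j$ and
$\tau_j\not\le\theta$ for all $j$ in a sufficiently large set $J_0\subseteq[n]$. Then there is $h\colon\al B\to\al A$
such that $\tau_j\not\le\ker h$ for at least $u$ indices $j\in J_0$.
\end{lm}

\begin{proof}
Choose $(x_j,x_j')\in\tau_j\setminus\theta$. After shrinking $J_0$, we may assume that the pair
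$(x_j/\theta,x_j'/\theta)$ does not depend on $j$. It generates an abelian congruence of $\al B/\theta$, because
$\sigma_j\wedge\sigma_{j'}=0$ for $j\ne j'$. Let $o$ be one of the $x_j$, and let $b_j=d(x_j',x_j,o)$. Then
$(o,b_j)\in\tau_j\setminus\theta$ for all $j\in J_0$.

\begin{clm}\label{clm-ladder}
Given $l$, if $J_0$ is sufficiently large then there are distinct $j_1,\dots,j_l\in J_0$ and congruences
$\delta_1,\dots,\delta_l$ of index at most $\sss$ such that $(o,b_{j_i})\in\delta_t$ if and only if $i\le t$.
\end{clm}

\begin{cproof}
Start with $\delta_0=\theta$. Suppose that $\delta_t\ge\sigma_{\{j_1,\dots,j_t\}}$ separates $o$ from $b_j$ for all $j$
in a set $J_t$. Pick $j_{t+1}\in J_t$. By Theorem~\ref{thm-T}, we may apply Lemma~\ref{lm-elim} to
$\al B/\sigma_{\{j_1,\dots,j_t\}}$ and the coordinate $j_{t+1}$. We obtain a bounded number of congruences above
$\sigma_{\{j_1,\dots,j_{t+1}\}}$, each of index at most $\sss$, whose meet with $\kappa_{j_{t+1}}$ lies below $\delta_t$.
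For $j\in J_t\setminus\{j_{t+1}\}$ we have $(o,b_j)\in\kappa_{j_{t+1}}$, so one of these congruences separates $o$ from
$b_j$. Let $\delta_{t+1}$ be one that does so most often, and let $J_{t+1}$ be the set of those $j$. The ratio
$(|J_t|-1)/|J_{t+1}|$ is bounded, so the process can be continued for $l$ steps.
\end{cproof}

Renumber the coordinates so that $j_i=i$. Let $\pi_t\colon\al B\to\al S_t$ be a surjection with kernel $\delta_t$, where
$S_t\subseteq[\sss]$. Let $M$ be a number to be specified below. We use two colorings.
\begin{itemize}
\item A pair $t<i$ gets the color $(\al S_t,\pi_t(o),\pi_t(b_i))$.
\item A set of at most $M+1$ indices is colored by listing, for each of its elements $t$, the projection of the relation
$\delta_t\wedge\sigma_{J'}$ onto the coordinates in $J'$. Here $J'$ is the rest of the set, and we identify it with an
initial segment of the integers by its order.
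\end{itemize}
If $l$ is sufficiently large, then there is a homogeneous set of $2M+2$ indices, which we rename $0,1,\dots,2M+1$. So there
is a fixed triple $(\al S,s_0,s_1)$ such that, for $t\le2M$, we have $\al S_t=\al S$, $\pi_t(o)=s_0$, and
\[
\pi_t(b_i)=s_0\ \text{ for }i\le t,\qquad\pi_t(b_i)=s_1\ne s_0\ \text{ for }i>t.
\]

Let $t<t'$ be even, and let $J'$ be the set of odd indices that are not between $t$ and $t'$. Since $t$ and $t'$ have the
same position relative to $J'$, and $\xi\mapsto\xi\vee\kappa_{J'}$ is one-to-one on $\intv0{\sigma_{J'}}$, homogeneity gives
\begin{equation}\label{eq-det}
\delta_t\wedge\sigma_{J'}=\delta_{t'}\wedge\sigma_{J'}.
\end{equation}
Let $q$ be the projection of $\al B$ onto all coordinates outside $J'$, and let $\al P_{tt'}$ be the image of $\al B$ under
$(\pi_t,\pi_{t'},q)$. Use its three components as the left end, right end and label, and let $p_0,p_1,p_2$ be the images of
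$o$, $b_{t+1}$, $b_{2M+1}$. Then (B1) holds by \eqref{eq-det}, and (B2) is clear. Moreover, for odd $i$ the image of $b_i$ is
$p_0$ if $i<t$, and is $p_2$ if $i>t'$.

Let $n'$ be the number given by Theorem~\ref{thm-chain} for $u$. Choose $M$ so large that there must be even indices
$t_0<\dots<t_{n'}$ for which all blocks $\al P_{t_it_j}$ $(i<j)$ have the same profile. The natural homomorphism from $\al B$
to the chain of $\al P_{t_0t_1},\dots,\al P_{t_{n'-1}t_{n'}}$ sends $o$ to $y_0$, and sends $b_{t_{i-1}+1}$ to $y_i$. Composing
it with the homomorphism given by Theorem~\ref{thm-chain}, we obtain $h\colon\al B\to\al A$ that separates $o$ from at least $u$
of the $b_j$.
\end{proof}

\begin{lm}\label{lm-ramsey}
Let $c$ and $l$ be given, and let $\xi\in\Con(\al B)$ have index at most $c$. Every sufficiently large subset of $[n]$ has an
$l$-element subset $J$ such that $\sigma_J\le\xi\vee\sigma_{\max J}$.
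\end{lm}

\begin{proof}
Color each set $I$ of at most $l$ indices by the image of the relation $\sigma_I$ in $(A^{|I|}\times B/\xi)^2$. Take a
homogeneous set of size $2l$, and let $J$ consist of every second element of it. Let $I\subseteq J$ have least elements $i<j$. It
is enough to prove that $\sigma_I\le\xi\vee\sigma_{I\setminus\{i\}}$.

Choose $i'$ in the homogeneous set with $i<i'<j$, and let $I'=(I\setminus\{i\})\cup\{i'\}$. Since $I$ and $I'$ have the same color,
$\sigma_I\le\sigma_{I'}\vee(\kappa_{I\setminus\{i\}}\wedge\xi)$. Meeting with $\sigma_{I\cup\{i'\}}$ and using modularity, we get
\[
\sigma_I\le\sigma_{I'}\vee(\sigma_{\{i,i'\}}\wedge\xi)
\le\kappa_i\vee(\sigma_{\{i,i'\}}\wedge\xi)
=\kappa_i\vee(\sigma_{\{i,j\}}\wedge\xi).
\]
The equality holds because $\{i,i'\}$ and $\{i,j\}$ have the same color. By modularity again,
$\sigma_I=(\sigma_{\{i,j\}}\wedge\xi)\vee\sigma_{I\setminus\{i\}}$.
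\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-F}]
Let $\theta$ be a congruence of index at most $\sss$ of a finite $\al B\in\Q$. Let $n$ be least such that $\theta$ contains the
kernel of a homomorphism $\al B\to\al A^n$. Replacing $\al B$ by its image, we may assume that $\al B\le\al A^n$. Suppose that $n$ is
sufficiently large.

We construct homomorphisms $h_1,\dots,h_\aaa\colon\al B\to\al A$ and sets $[n]=J_0\supseteq J_1\supseteq\dots\supseteq J_\aaa$. With
$\psi_r=\bigwedge_{i\le r}\ker h_i$ and $\psi_0=1$, they will satisfy
\[
\sigma_j\wedge\psi_{r}<\sigma_j\wedge\psi_{r-1}\quad\text{for all }j\in J_r.
\]
The set $J_\aaa$ is to be nonempty, and each earlier $J_r$ is to be large enough for the next step. This is a contradiction, since
$\intv0{\sigma_j}$ has length less than $\aaa$.

Suppose that we have $h_1,\dots,h_r$ and $J_r$, and that $\sigma_j\wedge\psi_r\le\theta$ for at least half of the $j\in J_r$. Apply
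Lemma~\ref{lm-ramsey} to these indices and to $\xi=\psi_r\wedge\theta$, which has index at most $\aaa^r\sss$. We obtain a set $J$ of
$r+1$ of them such that $\sigma_J=(\sigma_J\wedge\xi)\vee\sigma_j$ for $j=\max J$. Then
\[
\sigma_J\wedge\psi_r=(\sigma_J\wedge\xi)\vee(\sigma_j\wedge\psi_r)\le\theta.
\]
So the $r+1$ projections indexed by $J$ can be replaced by $h_1,\dots,h_r$, contrary to the minimality of $n$.

Hence $\tau_j=\sigma_j\wedge\psi_r$ is not below $\theta$ for at least half of the $j\in J_r$. Lemma~\ref{lm-key} now provides
$h_{r+1}$ and $J_{r+1}$. All thresholds used are bounded, so $n$ is bounded.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

It remains to obtain a duality from (F$_k$).

\begin{lm}\label{lm-suff}
If $\al A$ has a parallelogram term, and for some $k$ every finite member of $\Q$ satisfies {\rm(F$_k$)}, then $\al A$ is dualizable.
\end{lm}

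\begin{proof}
Suppose that $\al A$ has an $r$-parallelogram term, and let $K=\max(r,k+2)$. By Theorem~\ref{thm-WZ}, it suffices to show for
$\al B\le\al A^n$ that every $K$-local map $\chi\colon\Hom(\al B,\al A)\to A$ is an evaluation. Let $\pi_1,\dots,\pi_n$ be the
projections, and let $a=(\chi(\pi_1),\dots,\chi(\pi_n))$. If $n<K$, then applying locality to $\pi_1,\dots,\pi_n,h$ shows that $a\in B$
and $\chi(h)=h(a)$ for every $h$.

Let $n\ge K$, and use induction on $n$. For each $j$, the restriction of $\chi$ to the homomorphisms that factor through
$\al B/\sigma_j$ is an evaluation. In particular, $a$ agrees with an element of $B$ on any $n-1$ coordinates. Put $\eta=\sigma_n$ and
$\kappa=\kappa_n$, and let $b\in B$ be such that $\chi$ is evaluation at $b$ on the homomorphisms that factor through $\al B/\eta$.

Let $h\colon\al B\to\al A$, and let $\delta\ge\eta$ have index at most $\sss$. Applying (F$_k$) to $\al B/\eta$, we find $k$ homomorphisms
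that factor through $\al B/\eta$ and whose joint kernel lies below $\delta$. Locality, applied to these together with $\pi_n$ and $h$,
gives $b'\in B$ such that
\begin{equation}\label{eq-b}
b'\equiv_\delta b,\qquad b'_n=a_n,\qquad h(b')=\chi(h).
\end{equation}

We show that $a\in B$. If not, let $C$ be a maximal subuniverse of $\al A^n$ that contains $B$ and omits $a$. Then $C$ is completely
$\cap$-irreducible. It is not a product, since every proper projection of $a$ lies in the corresponding projection of $C$. So $C$ is
critical. Take $\delta=\eta\vee\kappa$ in \eqref{eq-b}. By Theorem~\ref{thm-par}, $C$ contains a tuple that agrees with $b$ on $[n-1]$ and
with $b'$ at $n$. This tuple is $a$, a contradiction.

Finally, given $h$, take $\delta=\eta\vee(\kappa\wedge\ker h)$ in \eqref{eq-b}. Its index is at most $\aaa^2\le\sss$. As $a\equiv_\eta b$,
the pair $(a,b')$ lies in $\delta\wedge\kappa=\kappa\wedge\ker h$. Hence $\chi(h)=h(a)$.
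\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $|A|\ge2$. Let $\kk$ be given by Theorem~\ref{thm-F}, and let $N$ be given by Theorem~\ref{thm-local} for $k=\kk$. Put
\[
r=\mm\cdot2^{\aaa^{2N}},\qquad\NN=2^rN.
\]
These numbers are computed from $|A|$ and the type of $\al A$ alone.

Assume (a). By Moore's theorem \cite[Corollary~4.2]{Moore}, $\al A$ has a cube term, and hence a parallelogram term. So its variety is
congruence modular, and (b) follows from Theorems~\ref{thm-T} and~\ref{thm-F}. Clearly (b) implies (c).

Assume (c), so that the variety is again congruence modular. Let $\al B\le\al A^N$. Then $\al B$ satisfies (F$_\kk$). By
Lemma~\ref{lm-Tr} it satisfies (T$_i$) for all $i\le r$, and $r\ge\mm\,|\Con(\al B)|$. So it satisfies (T$_\infty$), by
Theorem~\ref{thm-long}. Theorem~\ref{thm-local} now shows that every finite member of $\Q$ satisfies (F$_\kk$), and Lemma~\ref{lm-suff}
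gives (a).
\end{proof}

\section{Applications}\label{sec-app}

A congruence $\alpha$ is \emph{supernilpotent} if $[\alpha^{(r)}]=0$ for some $r$. A finite algebra is \emph{inherently nondualizable} if
it is not a subalgebra of a finite dualizable algebra. Bentz and Mayr \cite{BM} proved the next statement in the case when $\al A$ is
nilpotent and the congruence is on $\al A$ itself.

\begin{cor}
Let $\al A$ be a finite algebra, of any type, that generates a congruence modular variety. If some finite algebra in this variety has a
nonabelian supernilpotent congruence, then $\al A$ is inherently nondualizable.
\end{cor}

\begin{proof}
If $\al A$ is a subalgebra of a finite dualizable algebra, then by Theorem~\ref{thm-T} the identities $[\alpha^{(r)}]=[\alpha,\alpha]$ hold
in all finite members of $\SP(\al A)$. By (H2) they hold in all quotients of these algebras, that is, in all finite members of the variety.
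\end{proof}

We close with two algebras of finite type that generate the same residually large variety. One is dualizable and the other is not, although
all finite subpowers of both satisfy (T).

\begin{exmp}
Let $\al A_0=(\Z_2\times\Z_3;+,f)$, where $f(0,y)=(0,0)$ and $f(1,y)=(0,1)$. Let $\al Z$ be its quotient $\Z_2$, on which $f$ is zero, and let
$\al A=\al A_0\times\al Z$. Both $\al A_0$ and $\al A$ are nonabelian and nilpotent of class two, so their variety fails (C1) and is residually
large. We claim that $\al A$ is dualizable and $\al A_0$ is not.

Let $\al B\le\al A^n$. As a group, $B=D\times M$, where $D$ and $M$ are vector spaces over $\Z_2$ and $\Z_3$. For a nonzero functional
$\lambda\colon D\to\Z_2$, let $\hat\lambda\colon D\to\Z_3$ be the function with the same values $0$ and $1$. The functions $\hat\lambda$ are
linearly independent, because the characters $(-1)^\lambda=1+\hat\lambda$ and the trivial character are. We have
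\[
f(x,y)=\Bigl(0,\sum_\lambda\hat\lambda(x)v_\lambda\Bigr),
\]
where $v_\lambda\in\Z_3^n$ is the indicator vector of the factors $\al A_0$ in which the $\Z_2$-coordinate is $\lambda$. By independence, each
$v_\lambda$ lies in $M$.

Let $D_0\times M_0$ be the zero class of a congruence of index at most $\sss$. Modulo $M_0$, the function $f$ is invariant under translation by
$D_0$. So $v_\lambda\in M_0$ unless $\lambda$ vanishes on $D_0$, and at most $\sss$ of the $v_\lambda$ lie outside $M_0$. Therefore a functional on
$M$ that vanishes on $M_0$ is a linear combination of at most $\sss$ coordinate functionals and one functional that vanishes on all $v_\lambda$. A
functional of the latter kind defines a homomorphism $\al B\to\al A_0$, and every functional on $D$ defines a homomorphism $\al B\to\al Z$. As
$\al A_0$ and $\al Z$ embed in $\al A$, condition (F$_k$) holds with $k=\sss(\sss+2)$. By Lemma~\ref{lm-suff}, $\al A$ is dualizable.

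On the other hand, independence of the $\hat\lambda$ shows that for every homomorphism $\al A_0^n\to\al A_0$, the induced functional
$\Z_2^n\to\Z_2$ is zero or a coordinate projection. So the kernel of the homomorphism $\al A_0^n\to\al Z$ that adds the $\Z_2$-coordinates does not
contain the kernel of any homomorphism to $\al A_0^k$ with $k<n$. By Theorem~\ref{thm-F}, $\al A_0$ is not dualizable.
\end{exmp}

\end{document}
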